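\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs,url}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}{Question}

\newcommand{\ig}[1]{\mathsf{IG}(#1)}
\newcommand{\pre}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Free idempotent generated semigroups over bands]
{A direct proof that every group is a maximal subgroup of a free
idempotent generated semigroup over a band}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dolinka and Ru\v skuc proved that every group $G$ is a maximal subgroup of
the free idempotent generated semigroup over some band, and that the band
may be taken finite when $G$ is finitely presented. We derive this directly
from the definitions, with no appeal to presentations of maximal subgroups.
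Our band comes from $3\times3$ matrices over $G$, and its minimal ideal has
only three columns, the fewest possible unless $G$ is free.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{band} is a semigroup in which every element is idempotent. Two
idempotents $f,h$ of a semigroup form a \emph{basic pair} if one of $fh$,
$hf$ is equal to $f$ or to $h$; both products are then idempotent. If $E$ is
the set of idempotents of a semigroup, the \emph{free idempotent generated
semigroup} over $E$ is
\[
\ig{E}=\pre{E}{f\cdot h=fh\ \text{ for all basic pairs }\{f,h\}}.
\]
Throughout, a dot denotes multiplication in $\ig{E}$. These semigroups go
back to the work of Nambooripad \cite{Na} and Easdown \cite{Ea} on biordered
sets.

Their maximal subgroups were once expected to be free (see \cite{McE}). The
first counterexample is due to Brittenham, Margolis and Meakin \cite{BMM1}.
Gray and Ru\v skuc \cite{GR} then showed that all groups occur, and that
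finite semigroups account for all the finitely presented ones. Gould and
Yang \cite{GY} gave a direct proof of the first of these statements using
endomorphism monoids of free $G$-acts. Those monoids are not bands and, as
is pointed out in \cite{GY}, they do not yield the second statement. Dolinka
and Ru\v skuc obtained both statements within the class of bands:

\begin{thm}[\cite{DR}]\label{main}
For every group $G$ there is a band $B_G$ such that $G$ is isomorphic to a
maximal subgroup of $\ig{B_G}$. When $G$ is finitely presented, $B_G$ may be
chosen finite.
\end{thm}

The proof in \cite{DR} starts from the presentation of maximal subgroups by
singular squares \cite[Theorem 5]{GR}, \cite[Corollary 5]{Do1}. That
presentation is obtained from Reidemeister--Schreier rewriting for monoids
\cite{Ru}, structural results of Easdown \cite{Ea} and FitzGerald \cite{Fi},
and an analysis of eight cases. One then lists all the singular squares
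induced by four types of idempotents, and applies Tietze transformations.

In this note we prove Theorem \ref{main} without any of these tools; the
proof quotes no result and does not use Green's relations. We obtain $B_G$
from a semigroup of $3\times3$ matrices by collapsing its subgroups to
points. A single identity, \eqref{key} below, forces the relations of $G$ to
hold in $\ig{B_G}$. The matrices show that no further relations hold, so the
basic pairs never have to be listed.

Several ingredients come from earlier work. Relations of the form $ab=c$,
and the shape of the band (a left zero semigroup above a rectangular band),
are as in \cite{DR}. A rectangular band with one side of length three and
the other indexed by triples $(1,g,h)$ occurs in the second construction of
\cite{GR}, and $3\times 3$ matrices of rank one occur in \cite{BMM2}.
Closest in method is \cite{GY}: our matrices are endomorphisms of the free
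$G$-act of rank three, and the plan of computing directly with products of
idempotents from a fixed row and column, and then mapping onto $G$, is taken
from there. What is new is the choice of a subsemigroup that has a suitable
band as a quotient, finite for a finite presentation, and the reduction of
the computation to \eqref{key}.

\section{Generators for $G$}

Fix a group presentation $\pre{X}{R}$ of $G$, where $R$ is a set of words
over $X^{\pm1}$, and write $\bar u$ for the element of $G$ represented by a
word $u$. Let $A\subseteq G$ consist of $1$ and all $\bar u^{\pm1}$, where
$u$ is a letter of $X$ or a prefix of a word in $R$. Then $A$ generates $G$
as a semigroup, and $A$ is finite if the presentation is finite. The
following standard observation says that $G$ is defined by the part of its
multiplication table that lies within $A$.

\begin{lem}\label{extend}
Let $w_a$ $(a\in A)$ be elements of a monoid $H$ such that $w_1$ is the
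identity and $w_aw_b=w_{ab}$ whenever $a,b,ab\in A$. Then $a\mapsto w_a$
extends to a homomorphism $\theta:G\to H$.
\end{lem}

\begin{proof}
Each $w_a$ is a unit with inverse $w_{a^{-1}}$. If $u=x_1\dots x_n$, with
$x_i\in X^{\pm1}$, is a prefix of a word in $R$, then
$w_{\bar x_1}\dots w_{\bar x_n}=w_{\bar u}$ by induction on $n$. Taking
$u\in R$ shows that $\bar x\mapsto w_{\bar x}$ $(x\in X)$ defines a
homomorphism $\theta$ from $G$ to the group of units of $H$. Taking
arbitrary prefixes, and then inverses, shows that $\theta(a)=w_a$ for all
$a\in A$.
\end{proof}

\section{Construction of $B_G$}

We work with matrices over the group ring $\mathbb{Z}G$, although all
entries will lie in $G\cup\{0\}$. Let $\eps_1,\eps_2,\eps_3$ be the rows of
the $3\times3$ identity matrix, and write $p=[p_1,p_2,p_3]$ for a
\emph{column} vector. Put
\[
I=\{\,[1,b,a],\ [1,b,ab]\ :\ a,b\in A\,\},
\]
and let $L$ be the set of matrices
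\[
\ell_{1a}=\begin{pmatrix}1&0&0\\0&1&0\\a&0&0\end{pmatrix},\qquad
\ell_{2a}=\begin{pmatrix}1&0&0\\0&1&0\\0&a&0\end{pmatrix}\qquad(a\in A).
\]
For $\ell=\ell_{ja}\in L$ and $p\in I$ we have
\begin{equation}\label{act}
\eps_1\ell=\eps_1,\qquad \eps_2\ell=\eps_2,\qquad \eps_3\ell=a\eps_j,\qquad
\ell p=[1,p_2,ap_j]\in I.
\end{equation}

For $p\in I$ and $k\in\{1,2,3\}$ let $G_{pk}=\{pg\eps_k:g\in G\}$. The
matrix $pg\eps_k$ has $pg$ as its $k$th column and zeros elsewhere; since
$p_1=1$, it determines $p$, $g$ and $k$. These matrices multiply by the rule
\begin{equation}\label{mult}
(pg\eps_j)(qg'\eps_k)=p(gq_jg')\eps_k.
\end{equation}
In particular $G_{pk}$ is a group, as $pg\eps_k\mapsto gp_k$ is an
isomorphism onto $G$.

Let $S$ be the union of the pairwise disjoint sets $\{\ell\}$ $(\ell\in L)$
and $G_{pk}$. By \eqref{act} and \eqref{mult}, $S$ is a semigroup and these
sets are the classes of a congruence. We define $B_G$ to be the quotient.
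Explicitly, writing $\ell$ for the class $\{\ell\}$ and $e_{pk}$ for the
class $G_{pk}$, its multiplication is
\begin{gather*}
\ell\ell'=\ell,\qquad e_{pj}e_{qk}=e_{pk},\qquad \ell e_{pk}=e_{\ell p,k},\\
e_{p1}\ell=e_{p1},\qquad e_{p2}\ell=e_{p2},\qquad e_{p3}\ell_{ja}=e_{pj}.
\end{gather*}
Thus $B_G$ is a band. If $A$ is finite then so is $B_G$, with at most
$6|A|^2+2|A|$ elements.

Every class $f\in B_G$ is a subgroup of $S$. Denote its identity by
$\hat f$, so that $\hat\ell=\ell$ and $\hat e_{pk}=pp_k^{-1}\eps_k$.

\begin{lem}\label{lift}
The map $f\mapsto\hat f$ extends to a homomorphism $\phi:\ig{B_G}\to S$.
\end{lem}

\begin{proof}
Let $\{f,h\}$ be a basic pair. We use only the fact that the classes are
groups, so by symmetry and left--right duality we may assume $fh=f$. Then
$\hat f\hat h$ lies in a group with identity $\hat f$, so
$\hat f=z\hat f\hat h$ for some $z\in S$. As $\hat h$ is idempotent, this
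gives $\hat f\hat h=\hat f$. Hence both $\hat f\hat h$ and $\hat h\hat f$
are idempotent, and so they are the identities of the groups $fh$ and $hf$
that contain them.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $T=\ig{B_G}$. We shall use the following defining relations of $T$:
\begin{align}
&e_{pj}\cdot e_{pk}=e_{pk},\quad e_{pk}\cdot e_{qk}=e_{pk}
   &&(j,k\in\{1,2,3\}),\label{r1}\\
&\ell\cdot e_{pj}=e_{\ell p,j}&&(j\in\{1,2\}),\label{r2}\\
&e_{q3}\cdot\ell_{ja}=e_{qj}&&(\text{if }\ell_{ja}q=q).\label{r3}
\end{align}
The pairs in \eqref{r1} are visibly basic. Those in \eqref{r2} and
\eqref{r3} are basic because $e_{pj}\ell=e_{pj}$ and
$\ell_{ja}e_{q3}=e_{q3}$ in $B_G$. Set
\[
o=[1,1,1],\qquad e=e_{o1},\qquad r_k=e_{ok},\qquad c_p=e_{p1}.
\]
The set $H=e\cdot T\cdot e$ is a monoid with identity $e$, and it includes
every subgroup of $T$ that contains $e$. It therefore suffices to find an
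isomorphism $\theta:G\to H$.

By \eqref{r1} we have $e\cdot r_k=r_k$ and $c_p\cdot e=c_p$, so every
product $r_k\cdot c_p$ lies in $H$. Also $r_1\cdot c_p=r_k\cdot c_o=e$.
Define
\[
w_a=r_3\cdot c_{[1,1,a]}\in H\qquad(a\in A),
\]
and note that $w_1=e$.

\subsection*{The homomorphism}
Let $\ell=\ell_{ja}$ and $q=\ell o=[1,1,a]$, so that $\ell q=q$. Applying
\eqref{r1}, \eqref{r3}, \eqref{r2}, \eqref{r1} and \eqref{r2} in turn gives
\begin{equation}\label{key}
r_3\cdot\ell=r_3\cdot e_{q3}\cdot\ell=r_3\cdot e_{qj}
=r_3\cdot\ell\cdot r_j=r_3\cdot\ell\cdot e\cdot r_j=w_a\cdot r_j,
\end{equation}
the counterpart in $T$ of the matrix identity $\eps_3\ell=a\eps_j$. Now let
$a,b\in A$, and take any $p\in I$ with $p_2=b$. Multiply \eqref{key} on the
right by $c_p$ and use $\ell\cdot c_p=c_{\ell p}$. For $j=1$ and $j=2$
respectively, we get
\begin{equation}\label{two}
r_3\cdot c_{[1,b,a]}=w_a,\qquad
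r_3\cdot c_{[1,b,ab]}=w_a\cdot r_2\cdot c_p.
\end{equation}
If $ab\in A$, the first equation also applies with $ab$ in place of $a$, and
so $w_{ab}=w_a\cdot r_2\cdot c_p$. The case $a=1$ says that
$r_2\cdot c_p=w_b$. Hence $w_{ab}=w_a\cdot w_b$ whenever $a,b,ab\in A$, and
Lemma \ref{extend} provides a homomorphism $\theta:G\to H$ with
$\theta(a)=w_a$ for $a\in A$. The equations $r_1\cdot c_p=e$,
$r_2\cdot c_p=w_b$ and \eqref{two} now combine into
\begin{equation}\label{entry}
r_k\cdot c_p=\theta(p_k)\qquad(p\in I,\ k\in\{1,2,3\}).
\end{equation}

\subsection*{Surjectivity}
Let $U=\{c_p\cdot\theta(g):p\in I,\ g\in G\}$. By \eqref{r1} and
\eqref{entry},
\[
e_{qk}\cdot c_p=e_{qk}\cdot r_k\cdot c_p=e_{qk}\cdot\theta(p_k).
\]
For $p=q$ this reads $c_q=e_{qk}\cdot\theta(q_k)$, and therefore in general
$e_{qk}\cdot c_p=c_q\cdot\theta(q_k^{-1}p_k)$. Since also
$\ell\cdot c_p=c_{\ell p}$, the set $U$ is closed under left multiplication
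by all generators of $T$. It contains $e=c_o\cdot\theta(1)$, so
$T\cdot e\subseteq U$. As $e\cdot c_p=e$, it follows that
$H\subseteq e\cdot U=\theta(G)$.

\subsection*{Injectivity}
With $\phi$ as in Lemma \ref{lift}, for $a\in A$ we have
\[
\phi(\theta(a))=\phi(r_3)\phi(c_{[1,1,a]})=(o\eps_3)([1,1,a]\eps_1)=oa\eps_1.
\]
So $\phi\circ\theta$ agrees on $A$, and hence on $G$, with the injective
homomorphism $g\mapsto og\eps_1$. Thus $\theta$ is injective, and
$H\cong G$.

We have already seen that a finite presentation gives a finite band $B_G$,
so the theorem is proved.\qed

\section{An example, two remarks and a question}

Take $G=\pre{x}{x^2}$. Then $A=\{1,x\}$ and
\[
I=\{[1,1,1],\ [1,1,x],\ [1,x,x],\ [1,x,1]\},
\]
so $B_G$ has $16$ elements: a $4\times3$ rectangular band and four elements
of $L$. Each vector in $I$ can be read in both of the ways that appear in
\eqref{two}. The two readings of $[1,x,x]$ give $w_x=r_2\cdot c_p$ whenever
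$p_2=x$, and those of $[1,x,1]$ then give the relation $e=w_x\cdot w_x$.

\begin{rem}
The map $\phi$ is in fact an isomorphism, so $\ig{B_G}$ is the matrix
semigroup $S$. (For the band of \cite{DR}, the structure of the free
idempotent generated semigroup is described in \cite[Section 5]{DR}.) To see
this, let $V=\{\theta(g)\cdot r_k: g\in G,\ 1\leq k\leq3\}$. We have
$r_k\cdot\ell=r_k$ for $k=1,2$, and $r_3\cdot\ell\in V$ by \eqref{key}.
Moreover $r_k\cdot e_{qj}=(r_k\cdot e_{qj}\cdot e)\cdot r_j\in H\cdot
r_j\subseteq V$. Hence $e\cdot T\subseteq V$. A product of generators from
$L$ equals its first factor. Any other product has a factor
$e_{qj}=e_{qj}\cdot e\cdot e\cdot r_j$, and so lies in $U\cdot V$. Thus each
element of $T$ has the form $\ell$ or $c_p\cdot\theta(g)\cdot r_k$. Their
images under $\phi$ are $\ell$ and $pg\eps_k$, and these list $S$ without
repetition.
\end{rem}

\begin{rem}
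Three columns cannot be reduced to two. Let $P\times J$ be a
$\mathscr{D}$-class of a band $B$, with a distinguished index $1$ in both
$P$ and $J$. By \cite[Corollary 5]{Do1}, the corresponding maximal subgroup
of $\ig{B}$ has generators $f_{ij}$ $(i\in P,\ j\in J)$, subject to
$f_{i1}=f_{1j}=1$ and to $f_{ij}^{-1}f_{il}=f_{kj}^{-1}f_{kl}$ for certain
quadruples $(i,k;j,l)$. When $|J|\leq2$ these relations only delete or
identify generators, so the group is free.
\end{rem}

A band is \emph{regular} if it satisfies $xyxzx=xyzx$. The band $B_G$ is not
regular, as one sees by taking $x=\ell_{1a}$, $y=e_{p3}$ and $z=\ell_{2a}$.
Regular bands are known to yield all finite direct products of finitely
generated free groups \cite{Do2}, but our method leaves open the following
part of \cite[Problem 2]{Do1}.

\begin{que}
Does Theorem \ref{main} remain true if the band is required to be regular?
\end{que}

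\end{document}
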